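\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textup{(\alph*)}}
\title{The equality case for Perelman's width}
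\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
On a closed manifold of sectional curvature at most one, Perelman's width of
every nontrivial class of families of loops is at least $2\pi$. Qin, who proved
this bound, conjectured that on the three-sphere equality forces the metric to
be round, and verified this when the injectivity radius is at least $\pi$. We
prove the conjecture in full, for classes of any nonzero degree and for all
closed three-manifolds with finite fundamental group. The same rigidity follows
for the width of Colding and Minicozzi. The proof combines a curve shortening
flow for a connection with torsion, chosen by the Hahn--Banach theorem, with a
rigidity theorem for convex domains whose supporting planes have curvature one.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold with sectional curvature
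$K_g$. We write $\Lambda M$ for its contractible $C^1$ loops and regard $M$ as
the subspace of constant loops. The filling area of a loop is the infimum of the
areas of the Lipschitz disks that span it. For a family
$\Gamma\colon(B^k,\partial B^k)\to(\Lambda M,M)$, the largest filling area of its
loops is denoted $A(\Gamma,g)$. The \emph{width} of a free homotopy class
$\alpha\in\pi_k(\Lambda M,M)$ of such families is
\[
 A(\alpha,g)=\inf_{\Gamma\in\alpha}A(\Gamma,g).
\]
The class is nontrivial if it contains no family of constant loops.

Perelman \cite{Perelman} used this width to prove finite extinction of the Ricci
flow with surgery; see also \cite{MT}. Colding and Minicozzi \cite{CM} used
instead a width $W$ defined by sweepouts by mapped two-spheres. The classes in
$\pi_2(\Lambda S^3,S^3)$ are indexed by their degree, and $A(g)$ denotes the
width of the class of degree one. With $\widetilde W$ the Simon--Smith width, one
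has $2A\le W\le\widetilde W$ \cite[Section~2]{Qin}. We call a metric on $S^3$
\emph{round} if $K_g\equiv1$. Its three widths are $2\pi$, $4\pi$ and $4\pi$.

A \emph{unit sphere} in $M$ is a totally geodesic isometric immersion of the
two-sphere of curvature one, or the image of such an immersion. If $K_g\le1$,
these are the minimal spheres of area $4\pi$, the least possible value. Mazet and
Rosenberg \cite{MR} studied them when $0\le K_g\le1$. Mazet \cite{Mazet} showed
that a three-manifold with $K_g\le1$ and an unstable unit sphere has
$K_g\equiv1$. He also proved that on $S^3$ the conditions $K_g\le1$ and
$\widetilde W(g)=4\pi$ force $g$ to be round.

Qin \cite[Theorem~A]{Qin} proved that $K_g\le1$ implies $A(\alpha,g)\ge2\pi$ for
every nontrivial class. On $S^3$, Qin showed that $A(g)=2\pi$ implies roundness
if the injectivity radius is at least $\pi$ \cite[Theorem~B]{Qin}, and treated
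certain doubly warped and left-invariant metrics separately. The general case
was left as \cite[Conjecture~E]{Qin}. Our main result settles it.

\begin{theoremA}
Let $(M,g)$ be a closed three-manifold with finite fundamental group and
$K_g\le1$. If $K_g\equiv1$, then $A(\alpha,g)=2\pi$ for every nontrivial
$\alpha\in\pi_2(\Lambda M,M)$. Otherwise there is $\eps>0$ such that
$A(\alpha,g)\ge2\pi+\eps$ for every such $\alpha$.
\end{theoremA}

\begin{corollaryB}
If a metric $g$ on $S^3$ does not have constant curvature, then
\[
 A(g)\cdot\max K_g>2\pi,\qquad W(g)\cdot\max K_g>4\pi .
\]
\end{corollaryB}

The first inequality is Qin's conjecture. The second extends Mazet's theorem
from $\widetilde W$ to the smaller width $W$. The gap $\eps$ necessarily depends
on $g$, even for metrics far from the round one \cite[Remark~7.5]{Qin}. Together
with an easy argument for $\pi_2(M)\ne0$, Theorem~A describes the equality case in
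the first nontrivial degree for every closed three-manifold.

\begin{corollaryC}
Let $(M,g)$ be a closed three-manifold with $K_g\le1$ that is not aspherical. Put
$k=1$ if $\pi_2(M)\ne0$, and $k=2$ otherwise. The infimum of $A(\alpha,g)$ over
the nontrivial $\alpha\in\pi_k(\Lambda M,M)$ is $2\pi$ if and only if
$K_g\equiv1$ or $M$ contains a noncontractible unit sphere.
\end{corollaryC}

The geometric input is a rigidity theorem for certain closed sets. A nonempty
closed set $Z$ in a three-manifold is a \emph{wall} if the following holds.
Whenever a $C^2$ function $f$ with $df(y)\ne0$ has a local maximum on $Z$ at $y$,
\begin{itemize}
\item[(W1)] $\nabla^2f(y)\le0$ on the plane $\ker df(y)$;
\item[(W2)] this plane has sectional curvature one.
\end{itemize}
Unit spheres are walls, and so are finite unions of walls. Another example is
the union of three great hemispheres in the round $S^3$ with a common boundary
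and angles less than $\pi$.

\begin{theoremD}
Let $Z$ be a wall in a closed oriented three-manifold with $K_g\le1$, and $U$ a
component of the complement of $Z$. Then $K_g\equiv1$ on $U$, or every boundary
component of the metric completion of $U$ is a unit sphere.
\end{theoremD}

Theorem~D is related to the results of Andersson and Howard \cite{AH} and of Panov
and Petrunin \cite{PP}, in which constant curvature spreads from an open set. In
nonpositive curvature, Ghomi \cite{Ghomi} proved an analogue for smooth convex
hypersurfaces by immersing them in the model space, following a suggestion of
Petrunin. In \cite{GHRS} such an immersion is built by holonomy. We use the same
idea for the boundary of $U$. We then pass to the interior by means of the
contracted Bianchi identity.

We now outline the proof of Theorem~A. The exponential map, on which the
argument for \cite[Theorem~B]{Qin} is based, is not used to compare $g$ with the
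round metric. Suppose that $g$ is not round. We first show that spheres of area
not much more than $4\pi$ have canonical fillings. Three disks with a common
boundary and areas not much more than $2\pi$ then have a degree. An almost optimal
family yields such a triple of nonzero degree, by the switching triangles of
\cite[Section~4]{Qin}. In the limit these triples concentrate on a nowhere dense
set.

Next we move the common boundary by curve shortening for the metric connection
$\nabla_XY+H(X)\times Y$. The term $H$ changes the Gauss--Bonnet estimate by an
integral over the disk, with an error that does not depend on the length of the
boundary. By duality, in the manner of Sullivan \cite{Sullivan}, either some $H$
improves the estimate strictly, or the nowhere dense set contains a wall.
Theorem~D excludes the walls that matter. The handling of the flow by ramps is
that of \cite{AG,Perelman}, with fillings in $M\times\R^2$ as in
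\cite[Section~3]{Qin}. The argument is three-dimensional, and we make no claim
about $S^n$ for $n\ge4$.

After the preliminaries of Section~\ref{sec:prelim}, we prove Theorem~D in
Section~\ref{sec:walls}. Section~\ref{sec:spheres} constructs the canonical
fillings and the degree, and Section~\ref{sec:flow} studies the flow. Theorem~A
and its corollaries are proved in Section~\ref{sec:equality}.

\section{Preliminaries}\label{sec:prelim}

This section collects notation and standard facts. We write $|E|$ and $P(E)$ for
volume and perimeter, and $C$ for constants that may change from line to line.

If $K_g\le K_0$ with $K_0>0$, a nonconstant harmonic map $S^2\to M$ has area at
least $4\pi/K_0$. This follows from the Gauss equation and the Gauss--Bonnet
theorem. For $K_0=1$, equality means that the map parametrizes a unit sphere. We
refer to the following statement as \emph{Mazet's theorem}
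\cite[Corollary~1]{Mazet}: a closed three-manifold with $K_g\le1$ that contains
an unstable unit sphere has $K_g\equiv1$.

On an oriented three-manifold put $G=\Ric-\frac12Rg+g$, viewed also as an
endomorphism. Then
\[
 \operatorname{div}G=0,\qquad G(n,n)=1-K_g(n^\perp)\quad\text{for }|n|=1 .
\]
So $K_g\le1$ means $G\ge0$. In that case $n^\perp$ has curvature one if and only
if $Gn=0$. A smooth one-form $H$ with values in $TM$ defines a quadratic form
$q_H$ on $TM$ by
\[
 q_H(X\times Y)=\langle(\nabla_XH)(Y)-(\nabla_YH)(X),\,X\times Y\rangle .
\]

Disks and spheres are maps of class $C^0\cap W^{1,2}$, and a \emph{deformation}
is a continuous path in this space. Area is continuous along deformations. It is
at most the energy $E(f)=\frac12\int|df|^2$, with equality exactly for weakly
conformal maps. Suppose that a disk has boundary values $c\circ\varphi$, where $c$
is a smooth embedded loop and $\varphi$ has degree one. We can make the boundary
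values equal to $c$ by attaching an annulus of area zero, namely $c$ composed with
the harmonic interpolation between $\varphi$ and the identity. This depends
continuously on the data and is done without mention.

Let $M=S^3$. A \emph{bounding function} of a sphere $s$ is a function
$u\in BV(M;\Z)$ with $\partial(u[\![M]\!])=s_\#[\![S^2]\!]$. It exists, is unique
up to an additive integer, and satisfies $|Du|(M)\le\Area(s)$. See
\cite[Lemma~4.1]{Qin} for Lipschitz spheres; the general case follows by
approximation. By compactness in $BV$, the bounding function depends continuously
on $s$ in $L^1$ modulo integers. By the isoperimetric inequality, every
$u\in BV(M;\Z)$ is within $C|Du|(M)^{3/2}$ of an integer in $L^1$.

We also use the \emph{radial projections} of Federer and Fleming
\cite[Section~4.2]{Federer}. Given finitely many Lipschitz surfaces and a
Euclidean ball or cube $Q\subset\R^3$, there is a point of $Q$ off their images
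with the following property. The projection from this point to $\partial Q$, and
every map in its linear homotopy to the identity, multiplies the total area in
$Q$ by at most an absolute constant. The same holds for a square $Q$ if the total
area in $Q$ is a sufficiently small fraction of the area of $Q$. Both statements
follow by averaging over the center.

\section{Walls}\label{sec:walls}

In this section $M$ is a closed oriented three-manifold with $K_g\le1$. We prove
Theorem~D and then draw the consequences needed later. Our first lemma explains
how walls arise.

\begin{lemma}\label{lem:measure}
Let $\mu$ be a probability measure on the unit tangent bundle with
$\int G(\xi,\xi)\,d\mu=0$ and $\int q_H\,d\mu=0$ for every $H$. Then the
projection $Z$ of its support to $M$ is a wall.
\end{lemma}
\begin{proof}
Suppose that (W1) or (W2) fails for $f$ at $y$. After a small change we may
assume that $f$ is smooth, $f(y)=0$, and the maximum is strict. Take a positive
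orthonormal frame near $y$ with $e_3=\nabla f/|\nabla f|$, and put
$H_0=a_1e^2\otimes e_1-a_2e^1\otimes e_2$ with constants $a_1,a_2>0$. For a
function $\zeta$ of one variable,
\begin{gather*}
 q_{\zeta(f)H_0}(\xi)=-\zeta'(f)|\nabla f|(a_1\xi_1^2+a_2\xi_2^2)
 +\zeta(f)\,q_{H_0}(\xi),\\
 |\nabla f|\,q_{H_0}(e_3)=-a_1\nabla^2f(e_1,e_1)-a_2\nabla^2f(e_2,e_2).
\end{gather*}
If (W1) fails, choose the frame and the $a_i$ so that $q_{H_0}(e_3)<0$ at $y$. If
(W2) fails, then $e_3(y)\notin\ker G$. In both cases compactness gives $b>0$ with
$q_{H_0}(\xi)<b|\nabla f|(a_1\xi_1^2+a_2\xi_2^2)$ for all unit $\xi\in\ker G$
over a ball $B$ about $y$. We take $B$ so small that $f<0$ on
$Z\cap\overline B\setminus\{y\}$.

Let $\zeta(t)=e^{-1/(t+\delta)}$ for $t>-\delta$ and $\zeta(t)=0$ otherwise. For
small $\delta$ we have $\zeta'\ge b\zeta$ on $(-\infty,0]$, and $f<-\delta$ on
$Z\cap\partial B$. So $\zeta(f)H_0$ can be cut off away from $Z$ to give a global
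form $H$. Then $q_H\le0$ on the support of $\mu$, with strict inequality over
$y$. This contradicts $\int q_H\,d\mu=0$.
\end{proof}

Fix a wall $Z$ and a component $U$ of $M\setminus Z$, and let $d=\dist(\cdot,Z)$.
The function $d$ is locally semiconcave on $U$. Hence it has a second order
expansion almost everywhere, and the singular part of its Hessian is nonpositive.
The following lemma shows that $U$ is locally convex.

\begin{lemma}\label{lem:dist}
For almost every $x\in U$ we have $|G\nabla d|\le Cd$ and
$\nabla^2d(\nabla d,\cdot)=0$. Moreover, let $\gamma$ be the minimizing geodesic
from $Z$ to $x$, and $v$ a parallel unit normal field along it. Then
\begin{equation}\label{eq:hess}
 \nabla^2d_x(v,v)\le-\int_0^{d(x)}K_g(\gamma',v)\,ds .
\end{equation}
If $B$ is a small convex ball, every component of $U\cap B$ is convex.
\end{lemma}
\begin{proof}
Let $y=\gamma(0)$, and let $\varphi$ be a smooth function touching $d$ from below
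at $x$. For $v\in T_yM$ let $v_s$ be its parallel extension, and put
$I(v)=\int\langle R(v_s,\gamma')\gamma',v_s\rangle\,ds$. The curve
$s\mapsto\exp_{\gamma(s)}v_s$ has length $d(x)-\frac12I(v)+O(|v|^3)$. If it
starts in $Z$, its length is at least the value of $\varphi$ at its end point. So
for every $\eta>0$ the function
\[
 f(\exp_yv)=\varphi(\exp_xv_{d(x)})+\tfrac12I(v)-\eta|v|^2
\]
has a local maximum on $Z$ at $y$. Its gradient there is $\gamma'(0)$. Now (W1)
gives \eqref{eq:hess}. From (W2) we get $G\gamma'(0)=0$, hence
$|G\nabla d|\le Cd$. The remaining identity follows from $|\nabla d|=1$.

By \eqref{eq:hess} and semiconcavity, $d''\le Cd$ in the sense of distributions
along almost every geodesic in $U$, and so along all of them. On a short segment
$[p,q]\subset U$ this gives $d\ge\frac12\min\{d(p),d(q)\}$. Let $U_0$ be a
component of $U\cap B$. The set of pairs in $U_0\times U_0$ whose segment lies in
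$U$ is therefore closed. It is also open and nonempty, so $U_0$ is convex.
\end{proof}

Note that \eqref{eq:hess} and the convexity are local and use only (W1). Let
$\widehat U$ be the completion of $U$ in its length metric. Near each point it is
the closure of a convex set $U_0$ as in the lemma. Its boundary is thus a surface,
locally the graph of a semiconvex function. The nearest points to interior points
are dense in this boundary, and their normals lie in $\ker G$ by (W2). Every
supporting normal of a convex surface is a nonnegative combination of limits of
such normals. Hence
\begin{equation}\label{eq:normals}
 Gn=0\qquad\text{for every supporting normal $n$ of }\partial\widehat U .
\end{equation}

Fix a component $\Sigma$ of $\partial\widehat U$, and let $d_\Sigma$ be the
distance to $\Sigma$ in $\widehat U$. By convexity, a shortest path from a point
of $U$ to $\Sigma$ is a geodesic that stays in $U$ until its end. So $d_\Sigma$ is
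locally semiconcave on $U$, and the proof of \eqref{eq:hess} applies to it. We now
develop $\Sigma$ into the round sphere.

\begin{lemma}\label{lem:develop}
The surface $\Sigma$ is compact. If it is not a unit sphere, there is a function
$h$ of class $C^{2,1}$ near $\Sigma$ such that
\[
 \nabla^2h+hg=0\ \text{ and }\ h\ge0\quad\text{on }\Sigma,\qquad
 \operatorname{rank}G\le1\quad\text{on }\Sigma\cap\{h=0\}.
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} On $TM\oplus\R$ consider the metric connection
\[
 \overline\nabla_X(V,h)=(\nabla_XV+hX,\ Xh-\langle V,X\rangle).
\]
Its curvature on $X\wedge Y$ is $(V,h)\mapsto\pm(G(X\times Y)\times V,0)$. By
\eqref{eq:normals} it vanishes on the tangent planes of $\Sigma$. The holonomy
around a Lipschitz disk is bounded by the integral of the norm of the curvature
over the disk. So every simply connected open part of $\Sigma$ carries an
orthonormal frame $(V_j,h_j)$, $1\le j\le4$, that is parallel along Lipschitz
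paths. Along such paths $dh_j=\langle V_j,\cdot\rangle$ and
$\nabla V_j=-h_j\,\mathrm{Id}$.

Nearby points of $\Sigma$ are joined in $\Sigma$ by paths of length comparable to
their distance. Integration along these paths shows that the two-jets
$(h_j,V_j,-h_jg)$ satisfy the hypothesis of Whitney's extension theorem in the
class $C^{2,1}$ \cite[Chapter~VI]{Stein}. Extend the $h_j$ locally, and let $\Phi$
be the map $(h_1,\dots,h_4)$ divided by its norm. Since the frame is orthonormal,
$\sum h_j^2$ has the two-jet of the constant $1$ along $\Sigma$. So $\Phi$ is a
local diffeomorphism to the round $S^3$. At points of $\Sigma$ its differential is
an isometry and $\nabla d\Phi=0$.

\emph{Step 2.} Thus $\Phi$ preserves Hessians of functions at points of $\Sigma$.
The complement of $U_0$ satisfies (W1), so the complement of $\Phi(U_0)$ does too.
By Lemma~\ref{lem:dist}, $\Phi(U_0)$ is locally convex. Hence $\Sigma$, with its
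complete length metric, is locally isometric to convex surfaces in the round
$S^3$. Such surfaces have curvature at least one in the sense of Alexandrov
\cite{AKP}. By the globalization and diameter theorems \cite[Chapter~10]{BBI},
the universal cover of $\Sigma$ is compact. As $\Sigma$ is orientable, it is a
sphere. So the frame is global. Using a partition of unity, we define the $h_j$
and $\Phi$ on a collar of $\Sigma$ in $\widehat U$.

\emph{Step 3.} Let $y$ be a point where $\Sigma$ has a tangent plane, with inner
normal $n$. Let $(V_y,h_y)$ be the parallel section with value $(n,0)$ at $y$, so
that $h_y=\langle\Phi,d\Phi(n)\rangle$. We claim that $h_y\ge0$ on $\Sigma$.

Give the collar the metric pulled back by $\Phi$, and let $\bar d$ be the distance
to $\Sigma$ in this metric. By \eqref{eq:hess}, $\bar d-\bar d^2$ is strictly
concave where $\bar d$ is small and positive. Approximate it by smooth strictly
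concave functions \cite{GW}. Their level sets are smooth closed connected strictly
convex surfaces that converge to $\Sigma$. In projective charts they are graphs of
convex functions, so their tangent planes converge to the tangent plane at $y$. A
smooth closed connected strictly convex surface immersed in the round $S^3$ bounds
a convex body \cite{dCW}. It therefore lies on the inner side of each tangent great
sphere. The claim follows in the limit.

\emph{Step 4.} Suppose that the sections $(V_y,h_y)$ span a line. Each $h_y$
vanishes at $y$, so all of them vanish on $\Sigma$. Then $\Sigma$ is locally a
regular level set of a $C^2$ function whose Hessian vanishes on $\Sigma$. It is
totally geodesic, and it is a unit sphere by \eqref{eq:normals}.

Otherwise choose a basis of the span among these sections, and let $h$ be the sum
of the corresponding functions $h_y$. At a zero of $h$ on $\Sigma$, each of these
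functions has a zero minimum on $\Sigma$. Their gradients there are linearly
independent and are, up to sign, supporting normals. By \eqref{eq:normals},
$\ker G$ has dimension at least two at that point.
\end{proof}

Let $Y\subset\widehat U$ be the closure of $\{x\in U:G(x)\ne0\}$. The Bianchi
identity enters through the following lemma.

\begin{lemma}\label{lem:bianchi}
Let $f$ be a Lipschitz function on an open set $V\subset\widehat U$, locally
semiconcave on $V\cap U$, such that $Y\cap\{f\le c\}$ is compact. If
$\langle G,\nabla^2f\rangle<0$ almost everywhere on $\{f<c,\ G\ne0\}$, then
$Y\cap\{f<c\}=\emptyset$.
\end{lemma}
\begin{proof}
Put $F=(c-f)_+^2$ and extend $G\nabla F$ by zero to $U$. Its divergence is the
measure $\langle G,\nabla^2F\rangle$. This measure is nonnegative, and it has
positive density almost everywhere on $\{f<c,\ G\ne0\}$. Test it with
$\zeta_t=\min\{1,(d/t-1)_+\}$. Since $|G\nabla d|\le Cd$,
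\[
 \int_U\zeta_t\,\langle G,\nabla^2F\rangle=-\int_UG(\nabla F,\nabla\zeta_t)
 \le C\,|\{t<d<2t\}|\longrightarrow0\qquad(t\to0).
\]
So the open set $U\cap\{f<c,\ G\ne0\}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~D]
Suppose that $\Sigma$ is not a unit sphere. We have to show that $Y$ is empty.

\emph{Step 1.} We show that $Y\cap\Sigma=\emptyset$. Work in a small collar of
$\Sigma$, where $d=d_\Sigma$ and the function $h$ of Lemma~\ref{lem:develop} is
defined. Let $s_1\le s_2$ be the eigenvalues of the form $G$ restricted to
$\nabla d^\perp$. The planes spanned by $\nabla d$ and the two eigenvectors have
curvatures $1-s_2$ and $1-s_1$. By \eqref{eq:hess}, almost everywhere
\[
 \langle G,\nabla^2d\rangle\le-d\,(s_1+s_2-2s_1s_2)+Cd^2(s_1+s_2).
\]
The number $s_1$ is at most the middle eigenvalue of $G$, so it is small near the
zeros of $h$ on $\Sigma$. Since
$\nabla^2(d-d^2)=(1-2d)\nabla^2d-2\nabla d\otimes\nabla d$, we obtain
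\begin{equation}\label{eq:collar}
 \langle G,\nabla^2(d-d^2)\rangle\le
 \begin{cases}
 Cd\tr G&\text{in the collar},\\
 -\frac12d\tr G&\text{near }\Sigma\cap\{h=0\}.
 \end{cases}
\end{equation}
We also have $\langle G,\nabla^2h\rangle\le(Cd-h)\tr G$ and $h\ge-Cd$.

Suppose that $Y\cap\Sigma\ne\emptyset$, and let $m\ge0$ be the minimum of $h$ on
this set. Put $f=h+b(d-d^2)$ and $Y'=Y\cap\{f\le m+\eta\}$, with $b$ large and
$\eta$ small. On $Y'$ we have $d\le C/b$, so $Y'$ is compact in the collar.

If $m>0$, choose $\eta$ first and then $b$. By compactness $h\ge m-\eta$ on $Y'$,
and hence $bd\le4\eta$. So $\langle G,\nabla^2f\rangle\le(C\eta-m)\tr G$ on $Y'$.
If $m=0$, choose $b$ first and then $\eta$. Then $Y'$ lies as close as we wish to
$\Sigma\cap\{h=0\}$, and $\langle G,\nabla^2f\rangle\le(C-b/2)\,d\tr G$ on $Y'$.
In both cases Lemma~\ref{lem:bianchi} shows that $Y$ misses $\{f<m+\eta\}$. This
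contradicts the definition of $m$.

\emph{Step 2.} Suppose that $Y\ne\emptyset$. By Step~1, $t_0=\min_Yd_\Sigma>0$,
and $K_g\equiv1$ on $\{d_\Sigma\le t_0\}$. So \eqref{eq:hess} gives
$\nabla^2d_\Sigma\le-t_0+C\eta$ on $\nabla d_\Sigma^\perp$ at almost every point
with $t_0\le d_\Sigma<t_0+\eta$. For small $\eta$ the Hessian of
$f=-e^{-d_\Sigma}$ is negative definite at these points. By
Lemma~\ref{lem:bianchi}, $Y$ misses $\{d_\Sigma<t_0+\eta\}$, which is absurd.
\end{proof}

From here until the proof of Theorem~A we assume that
\begin{equation}\label{eq:standing}
 M=S^3,\qquad K_g\le1,\qquad g\text{ is not round}.
\end{equation}
Let $\mathcal S$ be the set of unit spheres in $M$. It may be empty. We use
Theorem~D to find a region that no nowhere dense wall can enter.

\begin{proposition}\label{prop:O}
The members of $\mathcal S$ are stable, embedded and pairwise disjoint. If
$\mathcal S\ne\emptyset$, let $O$ be an open domain of least volume bounded by a
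member. If $\mathcal S=\emptyset$, let $O=M$. Then no nowhere dense wall meets $O$.
\end{proposition}
\begin{proof}
Stability is Mazet's theorem. Suppose that a unit sphere crosses itself or a second
unit sphere transversally, and let $Z$ be the wall formed by these one or two
spheres. Any unit sphere in $Z$ is one of them and is crossed by a sheet of $Z$. So
it is not a boundary component of the completion of a component of $M\setminus Z$.
By Theorem~D, $g$ is round, contrary to \eqref{eq:standing}. Tangent totally
geodesic sheets coincide, and $S^3$ contains no embedded projective plane. Hence
the members are embedded and disjoint.

An isometric totally geodesic immersion is determined by its one-jet at a point.
So $\mathcal S$ is compact in the smooth topology, and $O$ exists. A member that
met $O$ would bound a smaller domain, so no member meets $O$.

Let $Z$ be a nowhere dense wall that meets $O$. Then $Z'=Z\cup\partial O$ is also
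a nowhere dense wall. Each component of $O\setminus Z'$ has, in its completion, a
boundary point lying over $O$. The corresponding boundary component is not a unit
sphere. By Theorem~D and density, $K_g\equiv1$ on $\overline O$. If $O=M$, then
$g$ is round. Otherwise $\Ric=2g$ along $\partial O$, so $\partial O$ is unstable.
Both are contradictions.
\end{proof}

We shall use this proposition in its dual form.

\begin{corollary}\label{cor:dual}
Let $\psi\ge0$ be a continuous function with nowhere dense zero set, let
$\chi\in C_c(O)$, and let $\eps>0$. There are $H$ and $b\ge0$ such that
\[
 q_H(n)+b\,G(n,n)+b\psi>\chi-\eps\qquad\text{for all unit vectors }n .
\]
\end{corollary}
\begin{proof}
Otherwise the convex set of functions $q_H+b(G+\psi)-\chi+\eps$ on the unit
tangent bundle misses the open cone of positive functions. The Hahn--Banach theorem
gives a probability measure $\mu$ for which all these functions have nonpositive
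integral. Hence $\int q_H\,d\mu=0$ for all $H$, $\int(G+\psi)\,d\mu=0$, and
$\int\chi\,d\mu\ge\eps$. By Lemma~\ref{lem:measure} the support of $\mu$ projects
to a wall. This wall lies in $\{\psi=0\}$ and meets $O$, contrary to
Proposition~\ref{prop:O}.
\end{proof}

\section{Spheres of area close to \texorpdfstring{$4\pi$}{4pi}}\label{sec:spheres}

In this section we choose bounding functions continuously for all spheres of area
not much more than $4\pi$. We then use them to define a degree for triples of
disks. Let $\mathcal U$ be the set of functions $k\pm\one_E$, where $k\in\Z$ and
$E$ is the side of a member of $\mathcal S$ that is disjoint from $O$. Distances to
$\mathcal U$ are taken in $L^1$, and are infinite if $\mathcal U$ is empty.

We first show that unit spheres are local minimizers, even when their stability is
degenerate. Such spheres are also the main difficulty in
\cite[Theorem~8]{Mazet}.

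\begin{lemma}\label{lem:localmin}
There is $\rho\in(0,|O|/3)$ such that every $u\in BV(M;\Z)$ with
$|Du|(M)\le4\pi$ and $\dist(u,\mathcal U)\le\rho$ belongs to $\mathcal U$.
\end{lemma}
\begin{proof}
Let $\Sigma=\partial E\in\mathcal S$. By the compactness of $\mathcal S$ and the
coarea formula, it suffices to prove the following. If $P(F)\le4\pi$ and
$|F\triangle E|$ is small, then $F$ is bounded by a unit sphere.

\emph{Step 1.} Let $J\ge0$ be the Jacobi operator of $\Sigma$. Its kernel is
trivial or spanned by a positive function, so $(v,k)\mapsto(Jv-k,\int v)$ is
invertible. The implicit function theorem gives graphs $\Sigma_r$ over $\Sigma$
that enclose the volume $|E|+r$ and have constant mean curvature $m(r)$. The normal
speed $v$ at $r=0$ satisfies $Jv=m'(0)$ and $\int v=1$. Hence $m'(0)\ge0$ and
$v>0$, and the $\Sigma_r$ foliate a neighborhood of $\Sigma$.

Put $\varphi(r)=4\pi-\Area(\Sigma_r)$, so that $\varphi'=-m$. The Gauss--Bonnet
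theorem gives $4\pi\le(1+m^2/4)\Area(\Sigma_r)$. Suppose that $m<0$ on some
interval $(0,r_0)$. Then $m'(0)=0$ and $0<\varphi=o(r^2)$ there. But
$\varphi\le\pi(\varphi')^2$ gives $\varphi\ge r^2/4\pi$, a contradiction. The same
reasoning applies for $r<0$. So $\Sigma$ lies in the interior of arbitrarily thin
slabs with weakly mean convex boundary.

\emph{Step 2.} Minimize the perimeter among the sets that agree with $E$ outside
such a slab. A minimizer is bounded by a smooth minimal surface of area at most
$4\pi$. As the slab shrinks, these surfaces converge to $\Sigma$ with multiplicity
one. By Allard's theorem they are graphs over $\Sigma$ if the slab is thin enough.
Fix such a slab. Every minimizer is then bounded by a minimal sphere. So it has
perimeter $4\pi$ and is bounded by a unit sphere.

\emph{Step 3.} Let $\sigma$ be the signed distance to $\Sigma$, positive outside
$E$. Choose $t_0>0$ so that $\{|\sigma|\le2t_0\}$ lies in the slab, and put
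$v(t)=|F\cap\{\sigma>t\}|$. By the isoperimetric inequality, for almost every
$t>t_0$,
\[
 P(F\cap\{\sigma<t\})\le P(F)+2|v'(t)|-c\,v(t)^{2/3}.
\]
Suppose that $v(t_0)$ is small and $v(2t_0)>0$. Then $2|v'|\ge c\,v^{2/3}$ cannot
hold almost everywhere on $(t_0,2t_0)$. So cutting $F$ at a suitable level strictly
lowers its perimeter. The same applies to the complement of $F$ on the other side
of $\Sigma$. After these cuts we have a competitor in Step~2, and its perimeter
cannot be less than $4\pi$. Hence no cut was needed, and $F$ is a minimizer.
\end{proof}

The lemma separates the spheres near $\mathcal S$ from those that the harmonic map
flow contracts. This gives the canonical fillings.

\begin{proposition}\label{prop:filling}
There are $\eps_0\in(0,1)$ and $\delta_0>0$ with the following property. To every
sphere $s$ of area less than $4\pi+2\eps_0$ one can assign a bounding function
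$u[s]$, continuously with values in $L^1$, so that
\begin{enumerate}
\item $u[s\circ r]=-u[s]$, where $r$ is the reflection of $S^2$ in the equator;
\item $\|u[s]\|_{L^1}<|O|/3$ if $\Area(s)<\delta_0$;
\item $u[s]=0$ on $O$ if the image of $s$ misses $O$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Delta(s)$ be the distance from a bounding function of $s$ to $\mathcal U$. By
Lemma~\ref{lem:localmin} and compactness in $BV$, for small $\eps_0$ no sphere of
area less than $4\pi+2\eps_0$ has $\Delta(s)\in[\rho/2,\rho]$. So these spheres
form two disjoint open sets. If $\Delta(s)<\rho/2$, let $u[s]$ be the unique
bounding function with $\int_O|u|<\rho$. This choice is continuous and satisfies
(a) and (c).

Choose $\delta_0$ so that each sphere of area less than $\delta_0$ has a bounding
function of norm less than $|O|/3$. That function is unique. Constants have
distance at least $|O|$ from $\mathcal U$, so such spheres have $\Delta>\rho$.

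Suppose that a sequence of spheres of area less than $4\pi+2\eps_0$ converges,
after rescaling the domain, locally in $C^0\cap W^{1,2}$ on $\R^2$ to a
nonconstant harmonic sphere. That sphere has area at least $4\pi$, so at most
$2\eps_0$ of the area is lost. In the limit the bounding functions therefore differ
by at most $C\eps_0^{3/2}$ modulo integers. A sequence of harmonic spheres with
areas tending to $4\pi$ has a subsequence converging in this way \cite{SU}, and the
limit is a unit sphere. Hence, after decreasing $\eps_0$, every nonconstant
harmonic sphere of area at most $4\pi+2\eps_0$ has $\Delta<\rho/4$. Every sequence
as above then has $\Delta<\rho/2$ eventually.

Now let $s$ be smooth with $\Delta(s)>\rho$. Give $S^2$ the metric
$s^*g+\delta g_{S^2}$, with $\delta>0$ so small that its area is less than
$4\pi+2\eps_0$. The energy of $s$ is at most this area. Let $s_t$ be the harmonic
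map flow of $s$. By Struwe \cite{Struwe}, either a harmonic sphere bubbles off in
finite or infinite time, or the flow exists for all time and subconverges to a
harmonic map. The energy decreases, so $\Delta(s_t)>\rho$ throughout. By the
previous paragraph there is no bubble, and the limit is constant.

Thus the energy is eventually less than $\delta_0$. From then on take the bounding
function of norm less than $|O|/3$. Continue it backwards along the flow to define
$u[s]$. The flow depends continuously on $(s,\delta)$, so $u[s]$ is independent of
$\delta$ and continuous in $s$. The smooth maps close to a given sphere in
$C^0\cap W^{1,2}$ are joined to each other by short linear homotopies, projected to
$M$. So the definition extends continuously to all spheres with $\Delta>\rho$.

Properties (a) and (b) hold by construction. For (c) we may assume that $s$ is
smooth. As $\partial O$ is totally geodesic, the function
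$\varphi=\dist(\cdot,M\setminus O)^3$ satisfies $\nabla^2\varphi\ge-C\varphi g$
near $M\setminus O$. By the maximum principle $s_t$ misses $O$ for all $t$. So the
bounding functions along the flow are constant on $O$. The constant is zero for
large $t$, hence for all $t$.
\end{proof}

Put $a=2\pi+\eps_0$. A \emph{theta} is a triple $\theta=(f_1,f_2,f_3)$ of disks in
$M$ with the same boundary values and with areas less than $a$. Its
\emph{excesses} are $x_i=\Area(f_i)-2\pi$. We write $\mu_\theta$ for the sum of the
three area measures on $M$, counted with multiplicity. Let $s_{ij}$ be the sphere
with $f_i$ on the upper and $f_j$ on the lower hemisphere. The currents of
$s_{12},s_{23},s_{31}$ add up to zero, so
\[
 \deg\theta=u[s_{12}]+u[s_{23}]+u[s_{31}]
\]
is a constant integer. It does not change under deformations through thetas. We
call $\theta$ \emph{essential} if $\deg\theta\ne0$. By
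Proposition~\ref{prop:filling}(b), an essential theta has a disk of area at least
$\delta_0/2$.

Essential thetas come from families of loops. The counting argument is that of
\cite[Theorem~4.3]{Qin}, applied to the canonical bounding functions.

\begin{lemma}\label{lem:exists}
If a family $\Gamma$ of nonzero degree has $A(\Gamma,g)<2\pi+\eps$, where
$0<\eps\le\eps_0$, then there is an essential Lipschitz theta with
$\max x_i<\eps$.
\end{lemma}
\begin{proof}
After an approximation, $\Gamma$ is a smooth map $Q\times S^1\to M$, where $Q$ is a
square and the loops over $\partial Q$ are constant. For an oriented triangle
$T\subset Q$ write $\Gamma_\#[\![T\times S^1]\!]=w_T[\![M]\!]$. Triangulate $Q$
finely. At each vertex $x$ choose a Lipschitz disk $f_x$ that spans $\Gamma(x)$ and
has area close to the filling area. Take $f_x$ constant if $x\in\partial Q$. For $p$
in the star of $x$, let $f_x^p$ be $f_x$ with the annulus
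$\Gamma|_{[x,p]\times S^1}$ attached. All these disks have area less than
$2\pi+\eps$.

For an edge $[x,y]$ let $u_{xy}(p)$ be the canonical bounding function of the
sphere formed by $f_x^p$ and $f_y^p$. As $p$ leaves $x$, the current of this sphere
changes by $-\partial(w_{[x,y,p]}[\![M]\!])$. By continuity,
$u_{xy}(p)=u_{xy}-w_{[x,y,p]}$ with $u_{xy}=u_{xy}(x)$. By
Proposition~\ref{prop:filling}, $u_{yx}=-u_{xy}$, and $u_{xy}=0$ for edges in
$\partial Q$. For a positively oriented triangle $T=[x,y,z]$ with barycenter $p$,
the theta $\theta_T=(f_x^p,f_y^p,f_z^p)$ therefore has
\[
 \deg\theta_T=u_{xy}+u_{yz}+u_{zx}-w_T .
\]
The sum over all $T$ is $-\sum w_T=\pm\deg\Gamma\ne0$, by \cite[Lemma~4.2]{Qin}. So
some $\theta_T$ is essential.
\end{proof}

An essential theta must also have a definite amount of area in $O$.

\begin{lemma}\label{lem:chi}
There is $\chi\in C_c(O)$, $\chi\ge0$, such that $\int\chi\,d\mu_\theta\ge1$ for
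every essential Lipschitz theta with $\max x_i\le\eps_0/2$.
\end{lemma}
\begin{proof}
If $O=M$, take $\chi=2/\delta_0$. Otherwise $\overline O$ is a smooth ball, by
Alexander's theorem. For small $\delta$, so is the set $O_\delta$ of points of $O$
at distance at least $\delta$ from $\partial O$. Pushing the collar between
$O_\delta$ and $\partial O$ onto $\partial O$ along normal geodesics multiplies
areas by at most $1+C\delta$. Fix $\delta$ with
$(1+C\delta)(2\pi+\frac34\eps_0)<a$.

If $\mu_\theta(O_\delta)$ is less than a small constant $c$, a radial projection
moves $\theta$ out of the interior of $O_\delta$ and adds less than $\eps_0/4$ to
the areas. After pushing the collar we have a theta that misses $O$. Its degree is
zero by Proposition~\ref{prop:filling}(c). So essential thetas have
$\mu_\theta(O_\delta)\ge c$, and any $\chi\ge0$ with $\chi\ge1/c$ on $O_\delta$
will do.
\end{proof}

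\section{Curve shortening with torsion}\label{sec:flow}

In this section we deform an essential theta by moving its boundary. We allow a
metric $\hat g\ge g$ with $K_{\hat g}\le5/4$, and write $\hat G$ and $\hat q_H$ for
the corresponding tensors. Our aim is the following proposition.

\begin{proposition}\label{prop:flow}
Let $H$ be a one-form with values in $TM$, and $\phi\le1$ a continuous function on
$M$ with $\hat G(n,n)+\hat q_H(n)\ge\phi$ for all $\hat g$-unit vectors $n$. Let
$(f_1,f_2,f_3)$ be an essential Lipschitz theta whose $\hat g$-areas are less than
$a$, and let $\tau,\eta>0$. There are an interval $I$, functions
$F_i\colon I\to[0,a)$ and $e\colon I\to[0,\infty)$, and essential Lipschitz thetas
$\theta^t=(f_1^t,f_2^t,f_3^t)$, $t\in I$, such that
\begin{enumerate}
\item either $I=[0,\tau]$, or $I=[0,t_*)$ with $t_*\le\tau$ and
$\limsup_{t\to t_*}\max_iF_i(t)=a$;
\item $F_i(0)\le\Area_{\hat g}(f_i)+\eta$, $\Area_{\hat g}(f_i^t)\le F_i(t)$ and
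$\int_Ie\le\eta$;
\item $F_i(t)-Ct$ is nonincreasing for some $C$, and almost everywhere
\[
 F_i'\le F_i-2\pi-\int_{f_i^t}\phi\,dA_{\hat g}+C_1\sup|H|^2+e ,
\]
where $C_1$ is an absolute constant.
\end{enumerate}
\end{proposition}

Until the end of its proof, $M$ carries the metric $\hat g$. Let
$S^1_\lambda\subset\R^2$ be the circle of length $\lambda$ about the origin, and
$N=M\times\R^2$. A \emph{ramp} is the graph in $M\times S^1_\lambda$ of a smooth map
$y\colon S^1_\lambda\to M$. Let $T$ be its unit tangent, $\sigma>0$ the component of
$T$ along the circle, and $\vec k$ its curvature vector in $M\times S^1_\lambda$.
The subscript $M$ denotes the component tangent to $M$. With $z$ the arclength of
$S^1_\lambda$, we evolve ramps by
\begin{equation}\label{eq:flow}
 y_t=\frac{\nabla_zy_z+H(y_z)\times y_z}{1+|y_z|^2}.
\end{equation}
The normal velocity is $W=\vec k+H(T_M)\times T_M$. We first check that the flow
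exists and that long ramps are rarely steep.

\begin{lemma}\label{lem:ramps}
Let $c$ be a smooth loop, and let $c_t$ be the solution of \eqref{eq:flow} that
starts from $y(z)=c(z/\lambda)$. It exists for all $t\ge0$. For fixed
$\tau,\ell>0$, the integral of $\max_{c_t}\sigma$ over the times $t\le\tau$ at
which $c_t$ has length at least $\ell$ tends to zero as $\lambda\to0$.
\end{lemma}
\begin{proof}
Let $s$ be the arclength and $L$ the length of $c_t$, and $k=|\vec k|$. The circle
direction is parallel and orthogonal to $H(T_M)\times T_M$. So, for the motion with
velocity $W$,
\[
 \sigma_t=\sigma_{ss}+\langle\vec k,W\rangle\sigma,\qquad
 L'=-\int\langle\vec k,W\rangle\,ds,\qquad
 \langle\vec k,W\rangle\ge\tfrac12k^2-C,
\]
with $C$ independent of $\lambda$. By the maximum principle
$\sigma=(1+|y_z|^2)^{-1/2}$ stays bounded away from zero on bounded time intervals.
In an embedding $M\subset\R^m$, equation \eqref{eq:flow} reads
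$y_t=\sigma^2y_{zz}+b(y,y_z)$. So each component $p$ of $y_z$ solves a scalar
uniformly parabolic equation $p_t=(\sigma^2p_z+b)_z$ with bounded $b$. The De
Giorgi--Nash estimate bounds $y_z$ in a H\"older norm, and the Schauder estimates
bound all higher derivatives. This gives existence for all time.

The formula for $L'$ bounds $\int_0^\tau\!\int k^2\,ds\,dt$ independently of
$\lambda\le1$. We have $\int\sigma\,ds=\lambda$ and $|\sigma_s|\le k$. Integrating
the derivative of $\sigma^{3/2}$ gives
\[
 (\max\sigma)^{3/2}\le(\lambda/L)^{3/2}
 +\tfrac32\lambda^{1/2}\Bigl(\int k^2\,ds\Bigr)^{1/2},
\]
and the last claim follows.
\end{proof}

The three disks of a theta have to be followed separately, so we cannot replace
them by global minimizers. For a ramp $c$, let $\mathcal D(c)$ be the space of
disks in $N$ of area less than $a$ whose boundary values are $c\circ\varphi$ with
$\varphi$ of degree one. We solve the Plateau problem in each of its components.

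\begin{lemma}\label{lem:plateau}
In every nonempty union $\mathcal C$ of path components of $\mathcal D(c)$, the
least area is attained by a smooth conformal minimal immersion of the closed disk
that maps the boundary diffeomorphically onto $c$.
\end{lemma}
\begin{proof}
Let $m$ be the infimum, and take a minimizing sequence of smooth disks with boundary
values $c$. Reparametrize them conformally for their induced metrics plus a small
multiple of the flat metric. Then their energies tend to $m$. Nonconstant harmonic
spheres in $N$ have energy at least $16\pi/5>a$. So the harmonic map flow with fixed
boundary values exists for all time and subconverges to a harmonic disk
\cite{Chang}. We obtain harmonic disks $f_j\in\mathcal C$ with $E(f_j)\to m$ and
monotone boundary values. Impose the three-point condition. By the
Courant--Lebesgue lemma the boundary values are equicontinuous. No sphere can bubble
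off, so a subsequence converges smoothly in the interior to a harmonic map $f$
\cite{SU}.

The convergence is uniform on the closed disk. Otherwise there are $z_j$ tending to
the boundary such that $f_j(z_j)$ stays away from $f_j(z_j/|z_j|)$. Compose $f_j$
with a M\"obius map that sends $0$ to $z_j$. A subsequence converges in the interior
to a nonconstant harmonic disk of finite energy with constant trace. This disk is
smooth up to the boundary \cite{Qing}, and hence constant \cite{Lemaire}, a
contradiction.

Choose an auxiliary metric on $N$ for which $c$ is a closed geodesic, and
interpolate between $f_j$ and $f$ along its short geodesics. The boundary values
stay on $c$. By uniform convergence and the convexity of the energy density, the
interpolating disks have energy at most $m+o(1)<a$. So $f\in\mathcal C$, and
$m\le\Area(f)\le E(f)\le m$. Hence $f$ is conformal. It is smooth up to the boundary
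\cite{HH}. Finally, a conformal harmonic disk that spans a ramp monotonically is an
immersion, by Hopf's lemma and the Rad\'o--Kneser--Choquet theorem applied to its
component in $\R^2$ \cite[Remark~3.7]{Qin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Attach an annulus of small area to make the common boundary a smooth loop, and let
$c_t$ be the flow of Lemma~\ref{lem:ramps}. Lift each disk to $M\times\{0\}$ and
attach the annulus that joins this loop radially to $c_0$. That annulus has area
$O(\lambda)$. This gives three disks in $\mathcal D(c_0)$.

Call a disk in $\mathcal D(c_t)$ \emph{$i$-accessible} if it is joined to the $i$th
of these disks by a deformation through the spaces $\mathcal D(c_{t'})$ along which
$t'$ is nondecreasing. Let $I$ be the set of $t\le\tau$ at which such disks exist
for $i=1,2,3$. Let $F_i(t)$ be their least area, attained by
Lemma~\ref{lem:plateau}. Let $f_i^t$ be the projection of a minimizer to $M$. The
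three deformations can be run with a common $t'$, and the projection does not
increase $g$-area beyond the area in $N$. So $\theta^t$ is an essential theta.

Moving a disk by an ambient isotopy that follows $c_t$ gives
$F_i(t+h)\le F_i(t)+Ch$ as long as the right side is less than $a$. This proves (a)
and the first part of (c). The same competitor shows that the upper right
derivative of $F_i$ is at most $\int_{c_t}\langle W,\nu\rangle\,ds$. Here $\nu$ is
the outer conormal of the minimizing disk $f$.

For a positive orthonormal frame of $f$ put $\xi=(e_1)_M\times(e_2)_M$. Then
$|\xi|\le1$ is the Jacobian of the projection to $M$. Also
$|\nabla\xi|\le C|\II|$, where $\II$ is the second fundamental form of $f$. By the
Gauss equation, the curvature of $f$ is $|\xi|^2-\hat G(\xi,\xi)-\frac12|\II|^2$.
The curvature vectors of $c_t$ in $N$ and in $M\times S^1_\lambda$ differ by a
vector of length $2\pi\sigma^2/\lambda$. Since $\int\sigma\,ds=\lambda$, the
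Gauss--Bonnet theorem gives
\[
 \int_{c_t}\langle\vec k,\nu\rangle\,ds\le
 \int_f\bigl(|\xi|^2-\hat G(\xi,\xi)-\tfrac12|\II|^2\bigr)-2\pi+2\pi\max_{c_t}\sigma .
\]
On the boundary $\xi=\nu_M\times T_M$. Stokes' theorem for the one-form
$\langle H(df_M),\xi\rangle$ gives
\[
 \int_{c_t}\langle H(T_M)\times T_M,\nu\rangle\,ds
 =-\int_{c_t}\langle H(T_M),\xi\rangle\,ds
 \le-\int_f\hat q_H(\xi)+C\sup|H|\int_f|\II| .
\]
The last term is at most $\frac12\int_f|\II|^2+C_1\sup|H|^2$. Moreover
\[
 1-|\xi|^2+\hat G(\xi,\xi)+\hat q_H(\xi)\ge1-|\xi|^2+\phi|\xi|^2\ge\phi|\xi| ,
\]
because $\phi\le1$. Adding the two estimates yields (c) with
$e(t)=2\pi\max_{c_t}\sigma$.

It remains to bound $\int_Ie$. As $\theta^t$ is essential, some $F_i(t)$ is at least
$\delta_0/2$. Bol's inequality \cite{Osserman} for a disk of curvature at most $5/4$
gives $L(c_t)^2\ge F_i(4\pi-\frac54F_i)\ge\pi\delta_0/8$. By Lemma~\ref{lem:ramps},
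(b) holds for small $\lambda$.
\end{proof}

For $H=0$ the proposition shows that one disk of an essential theta cannot be small
unless another is proportionally large.

\begin{corollary}\label{cor:cone}
Put $C_0=4\pi/\eps_0$. Every essential Lipschitz theta satisfies
\[
 \min_ix_i\ge-C_0\max_ix_i .
\]
\end{corollary}
\begin{proof}
We may assume that $\min x_i=-y<0$. Apply Proposition~\ref{prop:flow} with
$\hat g=g$, $H=0$, $\phi=0$ and $\tau=\log(4\pi/y)$. It gives
$F_i(t)-2\pi\le e^t(x_i+2\eta)$. Suppose that $e^\tau\max x_i<\eps_0$. For small
$\eta$ the $F_i$ then stay away from $a$, so $I=[0,\tau]$. But one of the
$F_i(\tau)$ is negative, which is impossible. Hence
$\max x_i\ge\eps_0e^{-\tau}=y/C_0$.
\end{proof}

\section{The equality case}\label{sec:equality}

In this section we prove Theorem~A and its corollaries. We first show that almost
optimal thetas concentrate on a small set. The argument is the usual proof of the
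lower density bound for minimal sets \cite{DS}, with Corollary~\ref{cor:cone} in
place of minimality.

\begin{lemma}\label{lem:support}
Let $\theta_j$ be essential Lipschitz thetas with $\max_ix_i\le o(1)$, such that
$\mu_j=\mu_{\theta_j}$ converges weakly to $\mu$. Then the support of $\mu$ is
nowhere dense.
\end{lemma}
\begin{proof}
In a chart, let $Q(r)$ be the closed cubes of side $2r$ with a given center. We
claim that there are $c>0$ and $\vartheta\in(0,1)$ such that, for $r\le c$ and
integers $k\ge4$,
\begin{equation}\label{eq:decay}
 \mu(Q(r))\le c(r/k)^2\quad\Longrightarrow\quad
 \mu\bigl(Q(r-3r/k)\bigr)\le\vartheta\,\mu(Q(r)).
\end{equation}
Divide $Q(r)$ into $k^3$ cubes, and let $R$ be the union of those that touch
$\partial Q(r)$. Project $\theta_j$ radially to the boundary of each cube. For large
$j$ the resulting area is much less than the area of a face. So we can also project
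radially to the edges in each face not contained in $\partial Q(r)$. Throughout, the
excesses are at most $C\mu(Q(r))+o(1)<\eps_0$. Hence the new theta is essential.

Its area in $Q(r)$ lies on $\partial Q(r)$ and is at most $C\mu_j(R)$. So its
excesses satisfy
\[
 \max x_i\le C\mu_j(R)+o(1),\qquad
 \sum x_i\le C\mu_j(R)-\mu_j(Q(r))+o(1).
\]
Corollary~\ref{cor:cone} gives $\mu_j(Q(r))\le C'\mu_j(R)+o(1)$, and so
$\mu(Q(r-3r/k))\le C'\mu(R)$. The set $R$ is disjoint from $Q(r-3r/k)$. Thus
\eqref{eq:decay} holds with $\vartheta=C'/(1+C')$.

Put $k_l=\lceil k_0\vartheta^{-l/2}\rceil$ and $r_{l+1}=r_l(1-3/k_l)$, with $k_0$ so
large that $r_l\ge r_0/2$ for all $l$. Suppose that $r_0\le c$ and
$\mu(Q(r_0))\le c\,r_0^2/(16k_0^2)$. Then \eqref{eq:decay} applies inductively and
gives $\mu(Q(r_l))\le\vartheta^l\mu(Q(r_0))$. Hence $\mu(Q(r_0/2))=0$. For Lebesgue
almost every center we have $\mu(Q(r))=O(r^3)$, so such a center is not in the
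support of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The universal cover of $M$ is diffeomorphic to $S^3$ \cite{MT}. Families of loops
lift to it with the same filling areas, and the lifts of nontrivial classes have
nonzero degree \cite[Section~2]{Qin}. So we may assume that $M=S^3$.

Suppose first that $g$ is round. Place finitely many almost optimal families of
degree $\pm1$ on disjoint disks in $B^2$, and extend by constant loops. This gives
$A(\alpha,g)\le2\pi$ in every degree. Equality follows from \cite[Theorem~A]{Qin}.

Now assume \eqref{eq:standing}, and suppose that there are families $\Gamma_j$ of
nonzero degree with $A(\Gamma_j,g)\le2\pi+o(1)$. Lemma~\ref{lem:exists} gives
essential Lipschitz thetas $\theta_j$ with $\max x_i\le o(1)$. We may assume that
$\mu_{\theta_j}$ converges to a measure $\mu$. Let $\psi\colon M\to[0,1]$ be a smooth
function whose zero set is the support of $\mu$. This set is nowhere dense by
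Lemma~\ref{lem:support}.

\emph{Step 1.} We choose the flow. Let $\chi$ be the function of
Lemma~\ref{lem:chi}, and fix $\eps>0$ with $66(1+C_0)\eps<1$. Take $H$ and $b$ from
Corollary~\ref{cor:dual}. Choose $\beta>0$ so small that
\[
 \beta b\le1,\qquad\beta\chi\le1,\qquad2C_1\beta\sup|H|^2\le\eps .
\]
As $G\ge0$, we have $G(n,n)+q_{\beta H}(n)\ge\beta(\chi-\eps-b\psi)$ for unit
vectors $n$. Next choose $\kappa\in(0,1)$ so small that the metric
$\hat g=(1+\kappa\psi)g$ has $K_{\hat g}\le5/4$, that
$C_1\sup|\beta H|_{\hat g}^2\le\eps\beta$, and that
\[
 \hat G(n,n)+\hat q_{\beta H}(n)\ge\phi:=\beta(\chi-2\eps-b\psi)
\]
for $\hat g$-unit vectors $n$. Since $\int\psi\,d\mu=0$, the disks of $\theta_j$
have $\hat g$-areas at most $2\pi+o(1)$. Apply Proposition~\ref{prop:flow} to
$\theta_j$, with $\beta H$, $\phi$, $\eta=1/j$, and a small time $\tau$ that does not
depend on $j$.

\emph{Step 2.} We show that the disks stay close to the support of $\mu$. Part (c)
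of the proposition gives $F_i'\le C_2+e$ with $C_2>0$ independent of $j$ and $\tau$.
Put $X=2C_2\tau$, and take $\tau$ so small that
\[
 X\le\min\{\eps_0/2,\eps\beta\},\qquad 2b(1+C_0)X\le\eps\kappa .
\]
For large $j$ we then have $I=[0,\tau]$ and $F_i\le2\pi+X$. By
Corollary~\ref{cor:cone}, each disk $f_i^t$ has $g$-area at least $2\pi-C_0X$. Its
$\hat g$-area exceeds its $g$-area by $\kappa\int_{f_i^t}\psi\,dA_g$. Therefore
\[
 b\int_{f_i^t}\psi\,dA_{\hat g}\le2b(1+C_0)X/\kappa\le\eps .
\]

\emph{Step 3.} Insert these bounds and $F_i<3\pi$ in part (c) of the proposition. As
$6\pi+3<22$, we obtain
\[
 F_i'\le-\beta\int_{f_i^t}\chi\,dA_g+22\eps\beta+e .
\]
By Lemma~\ref{lem:chi} the three integrals add up to at least one. The excesses of
the essential theta $\theta^\tau$ are at most $F_i(\tau)-2\pi$. So they satisfy
\[
 \max x_i\le22\eps\beta\tau+o(1),\qquad
 \sum x_i\le(66\eps-1)\beta\tau+o(1)\qquad(j\to\infty).
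\]
But $\sum x_i\ge-3C_0\max x_i$ by Corollary~\ref{cor:cone}. Letting $j\to\infty$
gives $1\le66(1+C_0)\eps$, contrary to the choice of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~B]
Every metric on $S^3$ has $\max K_g>0$ \cite[Corollary~3.2]{Qin}. Apply Theorem~A to
the metric $(\max K_g)\,g$, and use $2A\le W$.
\end{proof}

\begin{proof}[Proof of Corollary~C]
If $\pi_2(M)=0$, the Hurewicz theorem shows that the universal cover is compact, and
Theorem~A applies. Suppose that $\pi_2(M)\ne0$. The latitudes of a noncontractible
unit sphere represent a nontrivial class of width at most $2\pi$. Its width is then
exactly $2\pi$, by \cite[Theorem~A]{Qin}.

Conversely, let $\Gamma$ be a path of loops in a nontrivial class, and $\eps>0$. The
path traces a noncontractible sphere. Subdivide it finely and choose almost
minimizing disks at the division points, constant at the two ends. Consecutive disks
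and the thin annulus between them form a sphere of area at most
$2A(\Gamma,g)+\eps$. One of these spheres is noncontractible. So if the infimum of
the widths is $2\pi$, the infimum of the areas of noncontractible spheres is at most
$4\pi$. This infimum is attained by a harmonic sphere \cite{SU,MY}, which must be a
unit sphere.
\end{proof}

\end{document}
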